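\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Da}{\partial_{t}^{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Profiles for time-fractional convection--diffusion]{Asymptotic profiles and optimal decay for the time-fractional convection--diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-time behavior of the solutions of $\Da(u-u_0)-\Delta u+\partial_{x_1}(|u|^{q-1}u)=0$ in $\rr^d$, for all $d\ge1$, $0<\alpha<1$ and $q>1$, and for data in $L^1\cap L^\infty$ of any size and sign.
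In $L^1$ the solution approaches a self-similar source solution determined by its mass. The limit equation is linear for $q>1+1/d$, is the full equation for $q=1+1/d$, and has no diffusion in the direction of the convection for $q<1+1/d$.
In the last case the memory creates a second nonlinear profile, which lives on an intermediate scale and is the fundamental solution of the stationary convection--diffusion equation. For $d\ge3$ the Newtonian potential of the datum is a third profile.
For nonzero mass we obtain the exact decay rate in every $L^p$, $1\le p\le\infty$. If $d\ge3$ and $q<1+1/d$, there are two critical Lebesgue exponents, and each of the three profiles governs one of the three ranges that they determine.
\end{abstract}

\maketitle

\section{Introduction}

This paper describes the large-time behavior of the solutions of
\begin{equation}\label{eq:main}
\Da(u-u_0)-\Delta u+\partial_1f(u)=0,\qquad t>0,\ x\in\rr^d,\qquad f(u)=|u|^{q-1}u,
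\end{equation}
where $d\ge1$, $0<\alpha<1$, $q>1$ and $u_0\in L^1\cap L^\infty(\rr^d)$. Here $x=(x_1,x')$, $\partial_1=\partial_{x_1}$, and
\[
\Da v=\frac d{dt}(g\ast v),\qquad g=g_{1-\alpha},\qquad g_s(t)=\frac{t^{s-1}}{\Gamma(s)} .
\]
The Laplacian in $x'$ is $\Delta'$, which is absent if $d=1$. We write $\|\cdot\|_p$ for the norm of $L^p(\rr^d)$, and
\[
M:=\int_{\rr^d}u_0\,dx,\qquad N:=\|u_0\|_1 .
\]
The solution $u$ is the one given by Theorem~\ref{thm:wp}.

Ignat \cite{Ig} recently found the optimal decay rates for \eqref{eq:main} on the real line. Our purpose is to find the asymptotic profiles, in every dimension. The relevant exponents are
\[
q_*=1+\frac1d,\qquad \gamma=\frac\alpha2\max\Big\{d,\frac{d+1}q\Big\},\qquad \beta=\gamma-\frac{\alpha(d-1)}2\ge\frac\alpha2,
\]
and
\[
p_1=1+\frac{2q}{d-1},\qquad p_2=\frac d{d-2},\qquad p_*=\begin{cases}p_1,&q<q_*,\\ p_2,&q\ge q_*,\end{cases}
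\]
with $p_1=\infty$ if $d=1$ and $p_2=\infty$ if $d\le2$. Note that $q<p_*$ if $q\le q_*$, and that $p_1<p_2$ if $d\ge2$ and $q<q_*$. The limit problem is
\begin{equation}\label{eq:limit}
\Da(U-M\delta_0)+A_\infty U=0,\qquad
A_\infty U=\begin{cases}-\Delta U,&q>q_*,\\ -\Delta U+\partial_1f(U),&q=q_*,\\ -\Delta'U+\partial_1f(U),&q<q_*.\end{cases}
\end{equation}
Its solutions are called source solutions (Definition~\ref{def:source}).

\begin{theorem}[Self-similar profile]\label{thm:outer}
There is a source solution
\[
U_M(t,x)=t^{-\gamma}\Phi_M\big(x_1t^{-\beta},x't^{-\alpha/2}\big)
\]
of \eqref{eq:limit} such that, for every $u_0\in L^1\cap L^\infty(\rr^d)$ of mass $M$,
\begin{equation}\label{eq:conv}
\lim_{t\to\infty}t^{\gamma(1-\frac1p)}\|u(t)-U_M(t)\|_p=0,\qquad 1\le p<p_* .
\end{equation}
If $d=1$ and $q\ge2$, this also holds for $p=\infty$. The profile is characterized as follows.
\begin{enumerate}
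\item[(i)] If $q\ge q_*$ or $d=1$, then $U_M$ is the only source solution of mass $M$.
\item[(ii)] If $q<q_*$, then $U_{-M}=-U_M$. For $M>0$, $U_M$ is nonnegative and vanishes for $x_1<0$, and every nonnegative source solution $V$ of mass $M$ satisfies
\begin{equation}\label{eq:minimal}
\int_{x_1}^\infty U_M(t,s,x')\,ds\le\int_{x_1}^\infty V(t,s,x')\,ds\qquad\text{a.e.}
\end{equation}
\end{enumerate}
\end{theorem}

The idea is to read \eqref{eq:main} as a family of stationary problems. With $\cD u=g^{-1}\Da u$, the equation at time $t$ is
\begin{equation}\label{eq:stat}
Au(t):=-\Delta u(t)+\partial_1f(u(t))=g(t)\big(u_0-\cD u(t)\big).
\end{equation}
The dilation argument of \cite{Ig} bounds $\cD u(t)$ in $L^1$, uniformly in $t$. We prove that $\cD u(t)$ also spreads out: it carries a vanishing mass on sets of measure $o(t^\gamma)$. The term $u_0$ does not spread. Below the self-similar scale, $u(t)$ therefore sees a source of strength $Mg(t)$ and no time derivative.
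Formally, $u$ has size $g(t)|x|^{2-d}$ near this source, and the convection catches up with the diffusion where $|x||u|^{q-1}\approx1$. For $q<q_*$ this happens at the distance
\[
R=R(t)=g(t)^{-\kappa},\qquad \kappa=\frac{q-1}{1-(d-2)(q-1)}\in\Big(0,\frac12\Big),
\]
so that $1\ll R\ll t^{\alpha/2}$. For $q\ge q_*$ we put $\kappa=\frac12$ and again $R=g^{-\kappa}$. The next theorem describes $u$ on the smaller scales, which dominate the norms with $p>p_*$.

\begin{theorem}[Stationary profiles]\label{thm:inner}
Let $u_0\in L^1\cap L^\infty(\rr^d)$. The following hold as $t\to\infty$.
\begin{enumerate}
\item[(i)] Let $d\ge2$ and $q<q_*$. The equation
\begin{equation}\label{eq:W}
-\Delta W+\partial_1f(W)=M\delta_0
\end{equation}
has exactly one distributional solution $W_M$ in $\bigcup_{q<r<\infty}L^r(\rr^d)$, and
\[
R^{\frac1{q-1}}u(t,R\,\cdot)\to W_M\quad\text{in }L^p(\rr^d),\qquad p_1<p<p_2 .
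\]
\item[(ii)] If $d\ge3$, then $u(t)/g(t)\to(-\Delta)^{-1}u_0$ in $L^p(\rr^d)$ for $p_2<p\le\infty$.
\item[(iii)] If $d=2$, then, uniformly in $x$,
\[
u(t,x)=\frac{Mg(t)}{2\pi}\log_+\frac{R(t)}{1+|x|}+o(t^{-\alpha}\log t).
\]
\item[(iv)] Let $d=1$ and $q<2$, and let $W_M$ be the only bounded solution of the equation $f(W)-W'=M1_{\{x>0\}}$ on $\rr$. Then
\[
\sup_{x>0}|u(t,x)-U_M(t,x)|+\sup_{x<0}\big|u(t,x)-g(t)^{1/q}W_M(x/R)\big|=o(t^{-\alpha/q}).
\]
\end{enumerate}
\end{theorem}

To state the decay rates, let
\[
\sigma(p)=\begin{cases}
\min\Big\{\dfrac{\alpha d}2\Big(1-\dfrac1p\Big),\ \alpha\Big\},&q\ge q_*,\\[3mm]
\min\Big\{\dfrac{\alpha(d+1)}{2q}\Big(1-\dfrac1p\Big),\ \alpha\,\dfrac{1-d(q-1)/p}{1-(d-2)(q-1)},\ \alpha\Big\},&q<q_* .
\end{cases}
\]
We call $p$ \emph{critical} if $p=p_2<\infty$, or if $q<q_*$ and $p=p_1<\infty$. These are the corners of $\sigma$.

\begin{theorem}[Optimal decay]\label{thm:decay}
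Let $u_0\in L^1\cap L^\infty(\rr^d)$, $M\ne0$ and $1\le p\le\infty$. For large $t$,
\[
\|u(t)\|_p\simeq t^{-\sigma(p)}\times\begin{cases}(\log t)^{1/p},&\text{if $p$ is critical},\\ \log t,&\text{if $d=2$ and $p=\infty$},\\ 1,&\text{otherwise.}\end{cases}
\]
\end{theorem}

In particular, for $M\neq0$ and $d\ge2$ the ranges of $p$ in Theorems~\ref{thm:outer} and \ref{thm:inner} cannot be enlarged. For example, if $d=3$ and $q=\frac54$, the decay exponent is $\frac{8\alpha}5(1-\frac1p)$ for $p<\frac94$, it is $\alpha(\frac43-\frac1p)$ for $\frac94<p<3$, and it is $\alpha$ for $p>3$.

The closest earlier result is \cite[Theorem 1.3]{Ig}, which gives Theorem~\ref{thm:decay} for $d=1$, with the lower bound for nonnegative data. That paper does not consider profiles. We borrow from it the $L^1$ time-regularity argument and the idea of turning this regularity into a flux bound.
For the linear equation, the role of $p_2$ and the convergence to the fundamental solution were found by Kemppainen, Siljander, Vergara and Zacher \cite{KSVZ}. Cort\'azar, Quir\'os and Wolanski \cite{CQW} used the representation formula to describe the behavior on the different scales, including the convergence to the Newtonian potential and the logarithm in the plane. Parts (ii) and (iii) of Theorem~\ref{thm:inner} are nonlinear versions of their results. In (iii) we have $\kappa=\min\{q-1,\frac12\}$, so for $q<\frac32$ the convection changes the leading term even on compact sets.
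For nonlinear diffusion with memory, self-similar solutions are constructed in \cite{GPV}, and the profile in bounded domains is found in \cite{Ka}. We do not know of an earlier result on the profiles of \eqref{eq:main}, even for $d=1$.

For $\alpha=1$ the three regimes of \eqref{eq:limit} were established by Escobedo and Zuazua \cite{EZ} and by Escobedo, V\'azquez and Zuazua \cite{EVZ1,EVZ2}. See \cite{Ca} for data that change sign and \cite{EIQ} for diffusion that is nonlocal in space. There a single profile governs all finite $p$, and the scale $R$, the profile $W_M$ and the exponent $p_1$ do not occur.
Like those papers we rescale and use compactness, following \cite{KV}. In the classical case $q<q_*$, the limit is identified through entropy solutions that are bounded for $t>0$, and by restarting the equation at a positive time. Here the equation cannot be restarted, and for $d\ge2$ the limit is unbounded at all times.
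We proceed in two steps instead. A uniqueness theorem for \eqref{eq:W} shows that, beyond the distance $R$, the solution retains only the mass of the datum. For one convenient datum we then prove \eqref{eq:minimal}, which determines the limit.

We do not claim that, for $d\ge2$ and $q<q_*$, \eqref{eq:limit} has only one distributional solution. Inequality \eqref{eq:minimal} plays the role of an entropy condition. If $M=0$, then $U_M$ and $W_M$ vanish, and we do not look for the next term.

Section~\ref{sec:prelim} contains the basic tools, and Section~\ref{sec:wp} the notions of solution. In Section~\ref{sec:flux} we prove the stationary estimates that give the decay. Section~\ref{sec:outer} proves the compactness of the rescaled solutions, and Theorem~\ref{thm:outer} for $q\ge q_*$ or $d=1$. Section~\ref{sec:middle} treats the scale $R$, and Section~\ref{sec:reduced} completes the proof of Theorem~\ref{thm:outer}. Section~\ref{sec:sharp} completes the proofs of Theorems~\ref{thm:inner} and \ref{thm:decay}. The solution is constructed in Appendix~\ref{app:wp}.

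\section{Preliminaries}\label{sec:prelim}

Functions of $t$ are extended by zero to $t<0$. We write $\star$ for convolution in space, and $\ast$ for convolution in time or in time and space. We fix a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ on the ball $B_1$ and to $1$ outside $B_2$, and we set $\chi_\rho=\chi(\cdot/\rho)$. Constants may depend on $\alpha$, $d$, $q$, $u_0$ and the Lebesgue exponents.

\subsection{Fractional derivatives}
Let $\cX$ be the space of bounded functions $v:(0,\infty)\to L^1(\rr^d)$ such that
\[
[v]:=\sup_{t>0,\ 0<r<1}\frac{\|v(t)-v(rt)\|_1}{1-r}<\infty .
\]
We use the same notation for real-valued functions. Let $\pi(dr)=\alpha(1-r)^{-1-\alpha}dr$. For $v\in\cX$ and $0<\delta<1$ we define
\[
\cD v(t)=v(t)+\int_0^1\big(v(t)-v(rt)\big)\pi(dr),\qquad
\cD_\delta v(t)=\delta^{-\alpha}v(t)-\int_0^{1-\delta}v(rt)\,\pi(dr).
\]
Both operators commute with dilations in time. Since $\pi((0,1-\delta))=\delta^{-\alpha}-1$, the second is obtained from the first by restricting the integral to $(0,1-\delta)$. Hence
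\begin{equation}\label{eq:trunc}
\|\cD v(t)-\cD_\delta v(t)\|_1\le\tfrac\alpha{1-\alpha}[v]\,\delta^{1-\alpha}.
\end{equation}

\begin{lemma}\label{lem:D}
\textup{(a)} If $v\in\cX$, then $\Da v=g\,\cD v$ as distributions on $\rr$.

\textup{(b)} If $\phi\in\cX$ is real-valued, then
\[
\sup_{(0,T]}\phi\le\sup_{(0,T]}\cD\phi,\qquad \limsup_{t\to\infty}\phi(t)\le\limsup_{t\to\infty}\cD\phi(t).
\]

\textup{(c)} If $\sup_t\|v_j(t)\|_1+[v_j]\le C$ and $v_j(t)\to v(t)$ in $L^1$ for all $t$, then $v\in\cX$ and $\cD v_j(t)\to\cD v(t)$ in $L^1$ for all $t$.
\end{lemma}

\begin{proof}
(a) For $k_n=\min\{g,n\}$,
\[
\partial_t(k_n\ast v)(t)=k_n(t)v(t)+\int_0^t\big(v(t)-v(s)\big)\big(-k_n'(t-s)\big)\,ds .
\]
The right-hand side has norm at most $Cg(t)$ and tends to $g(t)\cD v(t)$.

(b) By \eqref{eq:trunc},
\[
\delta^{-\alpha}\phi(t)\le\cD\phi(t)+C\delta^{1-\alpha}+\int_0^{1-\delta}\phi(rt)\,\pi(dr).
\]
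Take the supremum, or the upper limit with Fatou's lemma, and absorb the last term. Then let $\delta\to0$.

(c) This follows by dominated convergence.
\end{proof}

\subsection{The linear kernels}\label{sec:kernels}
Let $\eta_\tau$ be the probability density on $(0,\infty)$ with Laplace transform $e^{-\tau z^\alpha}$. It satisfies $\eta_\tau(t)\le C\tau t^{-1-\alpha}$ \cite{Zo}. For $a\ge0$, the fundamental solution of $\Da+a-\Delta$ in $\rr^n$, $n\ge0$, is
\[
P_a(t,x)=\int_0^\infty e^{-a\tau}\eta_\tau(t)(4\pi\tau)^{-n/2}e^{-|x|^2/4\tau}\,d\tau\ge0,\qquad \int_{\rr^n}P_0(t,x)\,dx=g_\alpha(t).
\]
If $v\in L^1((0,T)\times\rr^n)$ and $h_0,h_1$ are finite measures on $(0,T)\times\rr^n$, then
\begin{equation}\label{eq:duhamel}
(\Da+a-\Delta)v=h_0+\partial_1h_1\ \text{ for }t<T\quad\Longrightarrow\quad v=P_a\ast h_0+\partial_1P_a\ast h_1 .
\end{equation}
Indeed, the Fourier transform in $x$ turns the equation into uniquely solvable scalar Volterra equations.

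\subsection{Fundamental inequalities}
For $\eps,\nu\ge0$ let
\[
\Delta_\eps=\eps\partial_1^2+\Delta',\qquad |\nabla_\eps v|^2=\eps|\partial_1v|^2+|\nabla'v|^2,\qquad A_{\eps,\nu}v=-\Delta_\eps v+\nu\,\partial_1f(v),
\]
so that $A=A_{1,1}$. Let $\cV=L^1\cap L^\infty\cap H^1(\rr^d)$.

Suppose that $v\in\cV$ and $h=A_{\eps,\nu}v\in L^1$. Let $b$ be bounded, Lipschitz and piecewise $C^1$, and define $S$ and $Q$ by $S'=b$, $Q'=bf'$ and $S(0)=Q(0)=0$. Testing the equation with $b(v)\varphi\in H^1\cap L^\infty$, where $\varphi\in C_c^\infty$, gives
\begin{equation}\label{eq:renorm}
-\Delta_\eps S(v)+\nu\,\partial_1Q(v)+b'(v)|\nabla_\eps v|^2=b(v)h .
\end{equation}
Since $S(v)$ and $Q(v)$ are integrable, it follows that
\begin{equation}\label{eq:energy}
\int b'(v)|\nabla_\eps v|^2\,dx\le\sup|b|\,\|h\|_1 .
\end{equation}
This is the usual estimate for elliptic equations with $L^1$ data \cite{BG}. We combine it with the Faber--Krahn inequality
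\begin{equation}\label{eq:FK}
\int_{\rr^n}\psi^2\le C\,|\{\psi\ne0\}|^{2/n}\int_{\rr^n}|\nabla\psi|^2,\qquad \psi\in H^1(\rr^n),\ n\ge1 .
\end{equation}

\begin{lemma}[Kato inequality]\label{lem:kato}
Let $\eps>0$ or $d=1$. Let $v_1,v_2\in L^1_\loc(\Omega)$, with $\Omega$ open, and let
\[
w=v_1-v_2,\qquad F=\nu\big(f(v_1)-f(v_2)\big),\qquad h=-\Delta_\eps w+\partial_1F .
\]
If $F\in W^{1,1}_\loc(\Omega)$ and $h\in L^1_\loc(\Omega)$, then in $\Omega$
\[
-\Delta_\eps w_++\partial_1F_+\le1_{\{w>0\}}h,\qquad -\Delta_\eps|w|+\partial_1|F|\le\sgn(w)h .
\]
\end{lemma}

\begin{proof}
Since $\Delta_\eps w\in L^1_\loc$, we have $\Delta_\eps w_+\ge1_{\{w>0\}}\Delta_\eps w$ \cite{Kato}. Since $f$ is strictly increasing, $\partial_1F_+=1_{\{w>0\}}\partial_1F$. This proves the first inequality. Exchange $v_1$ and $v_2$ and add to get the second.
\end{proof}

\section{Well-posedness}\label{sec:wp}

By Lemma~\ref{lem:D}(a), equations \eqref{eq:main} and \eqref{eq:stat} have the same meaning for functions in $\cX$. We work with solutions that satisfy \eqref{eq:stat} at every time.

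\begin{theorem}\label{thm:wp}
For $u_0\in L^1\cap L^\infty(\rr^d)$ there is a unique $u\in\cX$ such that $u(t)\in\cV$ and \eqref{eq:stat} holds in distributions, for every $t>0$. It satisfies
\[
\|u(t)\|_1\le N,\qquad \|u(t)\|_\infty\le\|u_0\|_\infty,\qquad [u]+\|\cD u(t)\|_1\le C(\alpha)N ,
\]
and it is nonnegative if $u_0$ is. In particular,
\begin{equation}\label{eq:Au}
\|Au(t)\|_1\le C(\alpha)Ng(t).
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:wp}. For $d=1$, \eqref{eq:duhamel} shows that $u$ is the mild solution of \cite{Ig}, and these estimates are proved there.

\begin{definition}\label{def:source}
A \emph{source solution} of mass $M$ is a function $U\in\cX$ such that
\[
A_\infty U(t)=g(t)\big(M\delta_0-\cD U(t)\big)
\]
in distributions for every $t>0$. If $q\le q_*$, we also require that $U(t)\in L^r(\rr^d)$ for some $r>q$, and that $U\in L^q((0,T)\times\rr^d)$ for all $T>0$.
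\end{definition}

\begin{lemma}\label{lem:weighted}
Let $\eps>0$ or $d=1$, and let $v_1,v_2\in\cX$ satisfy $A_{\eps,\nu}v_i=g\,(v_{0,i}-\cD v_i)$ for every $t$. Here the $v_{0,i}$ are finite measures with $w_0=v_{0,1}-v_{0,2}\in L^1$. With $w$ and $F$ as in Lemma~\ref{lem:kato}, assume that $F(t)\in L^1\cap W^{1,1}_\loc$ for every $t$. Then, for $\zeta=1$ and for $\zeta=\chi_\rho$,
\[
\cD\int\zeta|w|\,dx\le\int\zeta\sgn(w)\cD w\,dx\le\int\zeta|w_0|\,dx+\frac1g\int\big(|w|\Delta_\eps\zeta+|F|\partial_1\zeta\big)\,dx .
\]
In particular, $\|w(t)\|_1\le\|w_0\|_1$.
\end{lemma}

\begin{proof}
The first inequality follows from $\sgn(a)(a-a')\ge|a|-|a'|$. For the second, test Lemma~\ref{lem:kato} with $\zeta(1-\chi_n)$ and let $n\to\infty$. The last claim follows from the case $\zeta=1$ and Lemma~\ref{lem:D}(b).
\end{proof}

For singular solutions, the assumption on $F$ is checked with the following lemma.

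\begin{lemma}\label{lem:reg}
Let $q\le q_*$ and $q<r<\infty$. If $v\in L^r_\loc(\rr^d)$ and $Av$ is a Radon measure, then $f(v)\in W^{1,1}_\loc(\rr^d)$.
\end{lemma}

\begin{proof}
If $d=1$, then $v'-f(v)$ is locally bounded, so $v\in W^{1,1}_\loc$, which is enough. Let $d\ge2$, let $G$ be the fundamental solution of $-\Delta$, and let $\varphi\in C_c^\infty$ equal $1$ on a ball. The function
\[
v-G\star(\varphi Av)+\partial_1G\star(\varphi f(v))
\]
is harmonic in this ball. By the Calder\'on--Zygmund theorem, $v\in L^s_\loc$ with $s\ge r$ implies $\nabla v\in L^a_\loc$ for all $a<\min\{\frac sq,\frac d{d-1}\}$.
While $\frac sq<\frac d{d-1}$, Sobolev's embedding lowers $1/s$ by any amount less than $\frac1d-\frac{q-1}r$, which is positive. After finitely many steps, $\nabla v\in L^a_\loc$ for all $a<\frac d{d-1}$. Since $f'(v)\in L^{r/(q-1)}_\loc$ and $\frac r{q-1}>d$, the product $f'(v)\nabla v$ is locally integrable.
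\end{proof}

\begin{corollary}\label{cor:unique}
If $q\ge q_*$ or $d=1$, there is at most one source solution of mass $M$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:weighted} with $w_0=0$. If $q>q_*$, then $F=0$. If $q=q_*$, then $F\in W^{1,1}_\loc$ by Lemma~\ref{lem:reg}. If $d=1$ and $q<2$, then $\partial_1F=-g\,\cD w\in L^1$.
\end{proof}

\section{A flux bound and decay}\label{sec:flux}

In view of \eqref{eq:Au}, the decay follows from estimates of $v$ in terms of $\|Av\|_1$. In one dimension, \cite{Ig} evaluates the flux $f(v)-v'$ at a maximum point of $|v|$. In higher dimensions we use the flux of the part of $v$ above a level $k>0$ through the hyperplanes $x_1=\text{const}$. Let
\[
m_k(x_1)=\int(|v|-k)_+\,dx',\qquad F_k(x_1)=\int(|v|^q-k^q)_+\,dx'\ \ge\ k^{q-1}m_k(x_1).
\]

\begin{lemma}[Flux bound]\label{lem:flux}
Let $v\in L^r(\rr^d)$ for some $r\in[q,\infty)$, with $f(v)\in W^{1,1}_\loc$. Let $\Omega=\{x_1<a\}$, where $a\le\infty$, and suppose that $Av=h\in L^1(\Omega)$ in $\Omega$. Then
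\[
F_k-m_k'\le\|h\|_{L^1(\Omega)}\qquad\text{in distributions on }(-\infty,a).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:kato}, applied to the pairs $(v,k)$ and $(-v,k)$, gives
\[
-\Delta(|v|-k)_++\partial_1(|v|^q-k^q)_+\le|h|\qquad\text{in }\Omega .
\]
The functions $(|v|-k)_+$ and $(|v|^q-k^q)_+$ are integrable. Integration in $x'$ therefore gives $(F_k-m_k')'\le\int|h|\,dx'$. Since $m_k,F_k\in L^1(\rr)$, the mollifications of $F_k-m_k'$ vanish at $-\infty$, and the claim follows.
\end{proof}

\begin{theorem}[Stationary estimates]\label{thm:stat}
Let $v\in\cV$, $\|Av\|_1\le H$ and $\mu(k)=|\{|v|>k\}|$. The following hold for all $k>0$, with $C=C(d,q)$.
\begin{enumerate}
\item[(a)] If $d=1$, then $\|v\|_\infty^2\le4H\|v\|_1$. If $d=2$, then $\mu(k+CH)\le\frac12\mu(k)$. If $d\ge3$, then $\mu(k)\le C(H/k)^{p_2}$.
\item[(b)] If $d=1$, then $\|v\|_\infty\le2H^{1/q}$ and $\|v'\|_\infty\le CH$. If $d\ge2$, then
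\[
\mu(k)\le CH^{\frac{d+1}{d-1}}k^{-p_1}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $k\ge0$ and $l>0$ let $\psi_{k,l}=\min\{(|v|-k)_+,l\}$. By \eqref{eq:energy}, $\|\nabla\psi_{k,l}\|_2^2\le lH$.

(a) If $d\ge3$, Sobolev's inequality for $\psi_{0,k}$ gives $k^2\mu(k)^{1/p_2}\le CkH$. If $d=2$, \eqref{eq:FK} gives $l^2\mu(k+l)\le C\mu(k)lH$, and we take $l=2CH$. If $d=1$ and $k=\frac12\|v\|_\infty>0$, then $k^2\le\mu(k)\|\psi_{k,k}'\|_2^2\le H\|v\|_1$.

(b) Let $c=k^{q-1}$. By Lemma~\ref{lem:flux}, $cm_k-m_k'\le H$, so $e^{-cx_1}(m_k-H/c)$ is nondecreasing. Its limit at $+\infty$ is zero, because $m_k\in L^1(\rr)$. Hence
\[
m_k\le Hk^{1-q}\qquad\text{a.e.}
\]
If $d=1$, we take $k=H^{1/q}$ to bound $v$, and then we use $|f(v)-v'|\le H$.
If $d\ge2$, we obtain
\[
|\{x':|v(x_1,x')|>2k\}|\le Hk^{-q}\qquad\text{for a.e. }x_1 .
\]
We apply \eqref{eq:FK} to $\psi_{2k,k}(x_1,\cdot)$ in $\rr^{d-1}$ and integrate in $x_1$. This gives
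\[
k^2\mu(3k)\le C\big(Hk^{-q}\big)^{\frac2{d-1}}kH. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:decay}
For all $t>0$ and $1\le p<p_*$,
\begin{equation}\label{eq:upper}
\|u(t)\|_p\le Ct^{-\gamma(1-\frac1p)},\qquad \|u(t)\|_q^q\le Ct^{\beta-\alpha}.
\end{equation}
If $d=1$, the first bound also holds for $p=\infty$. If $q>q_*$, then $t^{\alpha-\beta}\|u(t)\|_q^q\to0$ as $t\to\infty$.
\end{corollary}

\begin{proof}
We use Theorem~\ref{thm:stat} with $H=C(\alpha)Ng(t)$: part (a) if $q\ge q_*$, and part (b) if $q<q_*$. Interpolation with $\|u(t)\|_1\le N$ gives the first bound. In case (a) with $d=2$, this means that $\mu(H+jCH)\le2^{-j}N/H$ for $j\ge0$, whence $\|u(t)\|_p^p\le CNH^{p-1}$.

If $q\le q_*$, then $\gamma(q-1)=\alpha-\beta$, and the second bound is the case $p=q$. If $q>q_*$, then $\alpha-\beta=\gamma(q_*-1)$. Since $u$ is bounded, $\|u(t)\|_q^q\le C\|u(t)\|_p^p$ for $p\le q$. We take first $p=q_*$, and then $p$ slightly larger than $q_*$.
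\end{proof}

\section{The self-similar scale}\label{sec:outer}

For $\lambda\ge1$ we set
\[
u_\lambda(t,x)=\lambda^\gamma u(\lambda t,\lambda^\beta x_1,\lambda^{\alpha/2}x'),\qquad u_{0,\lambda}(x)=\lambda^\gamma u_0(\lambda^\beta x_1,\lambda^{\alpha/2}x').
\]
This scaling preserves $L^1$ norms and the seminorm $[\,\cdot\,]$, and $u_{0,\lambda}\to M\delta_0$ in distributions. Moreover,
\begin{equation}\label{eq:rescaled}
A_{\eps,\nu}u_\lambda=g\,(u_{0,\lambda}-\cD u_\lambda),\qquad \eps=\lambda^{\alpha-2\beta},\quad \nu=\lambda^{\alpha-\beta-\gamma(q-1)}.
\end{equation}
If $q>q_*$, then $\eps=1$ and $\nu\to0$. If $q=q_*$, then $\eps=\nu=1$. If $q<q_*$, then $\eps\to0$ and $\nu=1$. In the last case the energy gives no uniform control in the direction $x_1$. We recover compactness by an argument of Aubin--Lions type, with $x_1$ in the role of time.

\begin{lemma}\label{lem:compact}
Let $v_j\in\cV$ be bounded in $L^r(\rr^d)$, where $1<r<\infty$, and let $A_{\eps_j,\nu_j}v_j$ be bounded in $L^1(\rr^d)$. Assume that $\eps_j\equiv1$, or that $\eps_j\to0$ and $\nu_j\equiv1$. Then a subsequence of $(v_j)$ converges a.e.\ and in $L^p_\loc$ for $1\le p<r$.
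\end{lemma}

\begin{proof}
Take $b(s)=e^{-s^2}$. The functions $S$ and $Q$ of \eqref{eq:renorm} are then bounded and strictly increasing. We apply \eqref{eq:energy} with a primitive of $|b'|+b^2+(bf')^2$ in place of $b$, and obtain
\[
\int\big(|b'(v_j)||\nabla_{\eps_j}v_j|^2+|\nabla_{\eps_j}S(v_j)|^2+|\nabla_{\eps_j}Q(v_j)|^2\big)\,dx\le C .
\]
If $\eps_j\equiv1$, then $(Q(v_j))$ is relatively compact in $L^1_\loc$ by Rellich's theorem.

In the other case let $Y_j=Q(v_j)-\eps_j\partial_1S(v_j)$. By \eqref{eq:renorm}, $\partial_1Y_j-\Delta'S(v_j)$ is bounded in $L^1$. Hence, if $\varrho_\delta$ is a mollifier in $x'$, the sequence $\varrho_\delta\star Y_j$ is bounded in $W^{1,1}_\loc$ for each $\delta$. (No mollifier is needed if $d=1$.) Since
\[
\|\varrho_\delta\star Y_j-Q(v_j)\|_2\le C(\delta+\sqrt{\eps_j}),
\]
the sequence $(Q(v_j))$ is again relatively compact in $L^1_\loc$.

In both cases a subsequence of $(v_j)$ converges a.e., because $Q$ is strictly increasing. The limit is finite by Fatou's lemma, and Vitali's theorem gives the convergence in $L^p_\loc$.
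\end{proof}

\begin{theorem}[Compactness]\label{thm:compact}
Every sequence $\lambda\to\infty$ has a subsequence along which, for every $t>0$,
\[
u_\lambda(t)\to U(t)\ \text{ in }L^p(\rr^d),\quad 1\le p<p_*,\qquad \cD u_\lambda(t)\to\cD U(t)\ \text{ in }L^1(\rr^d),
\]
where $U$ is a source solution of mass $M$.
\end{theorem}

\begin{proof}
By \eqref{eq:upper},
\begin{equation}\label{eq:fluxq}
\nu\|u_\lambda(t)\|_q^q=\lambda^{\alpha-\beta}\|u(\lambda t)\|_q^q\le Ct^{\beta-\alpha}.
\end{equation}
Let $\rho\ge1$. Lemma~\ref{lem:weighted} for the pair $(u_\lambda,0)$ gives
\[
\cD\int\chi_\rho|u_\lambda|\,dx\le\int_{|x|>\rho}|u_0|\,dx+C\Big(\frac{t^\alpha}{\rho^2}+\frac{t^\beta}\rho\Big).
\]
By Lemma~\ref{lem:D}(b), the right-hand side also bounds $\int\chi_\rho|u_\lambda(t)|\,dx$. So the tails are small, uniformly in $\lambda$. By Lemma~\ref{lem:compact}, \eqref{eq:upper} and a diagonal argument, a subsequence of $u_\lambda(t)$ converges in $L^1$ for all rational $t$. Since $[u_\lambda]=[u]$, it converges for all $t$. Then \eqref{eq:upper} gives the convergence in $L^p$, and Lemma~\ref{lem:D}(c) gives that of $\cD u_\lambda$.

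It remains to pass to the limit in the convective term of \eqref{eq:rescaled}. If $q>q_*$, then $\nu f(u_\lambda(t))\to0$ in $L^1$ by Corollary~\ref{cor:decay}. If $q\le q_*$, then $q<p_*$, so $f(u_\lambda(t))\to f(U(t))$ in $L^1$. By \eqref{eq:fluxq} and dominated convergence, in this case
\begin{equation}\label{eq:fconv}
f(u_\lambda)\to f(U)\qquad\text{in }L^1((0,T)\times\rr^d),\quad T>0 .
\end{equation}
Thus $U$ satisfies Definition~\ref{def:source}.
\end{proof}

The next corollary is the spreading property described in the introduction.

\begin{corollary}\label{cor:spread}
If $E_t\subset\rr^d$ are measurable and $|E_t|=o(t^\gamma)$, then $\int_{E_t}|\cD u(t)|\,dx\to0$ as $t\to\infty$.
\end{corollary}

\begin{proof}
With $\lambda=t$, this is the integral of $|\cD u_\lambda(1)|$ over a set of measure $t^{-\gamma}|E_t|$. By Theorem~\ref{thm:compact}, every sequence $\lambda\to\infty$ has a subsequence along which $\cD u_\lambda(1)$ converges in $L^1$, and hence is uniformly integrable.
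\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer} for $q\ge q_*$ or $d=1$, except for \textup{(ii)}]
By Theorem~\ref{thm:compact} and Corollary~\ref{cor:unique}, the whole family $u_\lambda$ converges to the only source solution $U_M$. Since $(u_\lambda)_{\lambda'}=u_{\lambda\lambda'}$, the limit is self-similar. The convergence of $u_\lambda(1)$ to $U_M(1)$ in $L^p$ is then \eqref{eq:conv}.
If $d=1$ and $q\ge2$, the functions $u_\lambda(1)$ are uniformly Lipschitz, by Theorem~\ref{thm:stat}(b) and \eqref{eq:Au}. Their convergence in $L^1$ is therefore uniform.
\end{proof}

\section{The intermediate scale}\label{sec:middle}

In this section $d\ge2$ and $q<q_*$. We prove Theorem~\ref{thm:inner}(i), and we deduce that two solutions with the same mass approach each other in $L^1$.

\subsection{Uniqueness of the stationary profile}
We first show that almost no flux comes from $x_1=-\infty$. We then use a nonlinear test function argument in the spirit of \cite{MP}, in which the convection acts as an absorption term.

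\begin{theorem}\label{thm:liouville}
Equation \eqref{eq:W} has at most one solution in $\bigcup_{q<r<\infty}L^r(\rr^d)$.
\end{theorem}

\begin{proof}
Let $\Omega_\rho=B_{5\rho}\cap\{x_1<-\rho\}$, for $\rho>1$.

\emph{Step 1. The upstream region.} Let $W\in L^r$ be a solution. By Lemma~\ref{lem:reg}, we may apply Lemma~\ref{lem:flux} to $W$ with $a=0$ and $h=0$. It gives
\[
k^{q-1}m_k\le F_k\le m_k'\qquad\text{on }(-\infty,0).
\]
Thus $m_k$ and $e^{-k^{q-1}x_1}m_k$ are nondecreasing there, and $m_k(-1)\le\int m_k\le k^{1-r}\|W\|_r^r$. Hence
\[
\int_{\Omega_\rho}|W|^q\,dx\le C\rho^dk^q+m_k(-\rho)\le C\rho^dk^q+Ck^{1-r}e^{-k^{q-1}(\rho-1)}.
\]
We take $k=\rho^{-d}$. Since $0<d(q-1)<1$, both terms tend to zero, and
\begin{equation}\label{eq:upstream}
\lim_{\rho\to\infty}\int_{\Omega_\rho}|W|^q\,dx=0 .
\end{equation}

\emph{Step 2. The downstream region.} Let $W_1,W_2$ be solutions, $w=|W_1-W_2|$ and $F=|f(W_1)-f(W_2)|$. Then $F\ge2^{1-q}w^q$, and $-\Delta w+\partial_1F\le0$ in $\rr^d$ by Lemmas~\ref{lem:reg} and \ref{lem:kato}. Let
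\[
q'=\frac q{q-1}>d+1,\qquad \xi(x)=\big(9-|x+2e_1|^2\big)_+,\qquad \varphi=\xi^{q'+1}.
\]
The function $\varphi$ is of class $C^2$ and vanishes outside $B_5$. It satisfies $|\Delta\varphi|\le C\xi^{q'-1}$, and $-\partial_1\varphi\ge\xi^{q'}$ for $x_1\ge-1$. Testing with $\rho\,\varphi(x/\rho)$ gives
\[
\int F\,(-\partial_1\varphi)(x/\rho)\,dx\le\frac C\rho\int w\,\xi(x/\rho)^{q'-1}\,dx\le2^{-q}\int w^q\,\xi(x/\rho)^{q'}\,dx+C\rho^{d-q'},
\]
by Young's inequality and the identity $q(q'-1)=q'$. On $\{x_1\ge-\rho\}$ we absorb the last integral in the left-hand side. What remains is
\[
\int_{x_1\ge-\rho}w^q\,\xi(x/\rho)^{q'}\,dx\le C\rho^{d-q'}+C\int_{\Omega_\rho}\big(|W_1|^q+|W_2|^q\big)\,dx .
\]
By \eqref{eq:upstream} the right-hand side tends to zero as $\rho\to\infty$. Since $\xi(0)>0$, Fatou's lemma gives $w=0$.
\end{proof}

\subsection{Convergence}
Let $v_t(x)=R^{1/(q-1)}u(t,Rx)$. The definition of $R$ says that $g=R^{d-2-1/(q-1)}$, so \eqref{eq:stat} becomes
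\begin{equation}\label{eq:vt}
Av_t=h_t,\qquad h_t(x)=R^d\big(u_0-\cD u(t)\big)(Rx).
\end{equation}
Here $\|h_t\|_1\le C$ and $R\to\infty$. Moreover $R^d=o(t^\gamma)$, because $\alpha\kappa d<\frac{\alpha d}2\le\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:inner}\textup{(i)}]
\emph{Step 1. Local convergence.} By Theorem~\ref{thm:stat}, part (b) for small levels and part (a) for large ones, $v_t$ is bounded in $L^p$ for every $p\in(p_1,p_2)$. By Corollary~\ref{cor:spread}, $h_t\to M\delta_0$ in distributions. By Lemma~\ref{lem:compact}, every sequence $t\to\infty$ has a subsequence along which $v_t$ converges in $L^p_\loc$ for all $p<p_2$, in particular for $p=q$. The limit solves \eqref{eq:W} and lies in $L^p$ for $p_1<p<p_2$. By Theorem~\ref{thm:liouville} it is the only such solution $W_M$, and the whole family converges.

\emph{Step 2. Global convergence.} Fix $k>0$ and let $b(s)=\sgn(s)\min\{(|s|-k)_+,k\}$. The measure of $E=\{|v_t|>k\}$ is at most a constant $C_k$, and so are the $L^1$ norms of $S(v_t)$ and $Q(v_t)$. For $\rho\ge1$ we test \eqref{eq:renorm} with $\chi_\rho^2$, and we apply \eqref{eq:FK} to $\chi_\rho b(v_t)$:
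\[
k^2\big|\{|v_t|>2k\}\setminus B_{2\rho}\big|\le C_k\big\|\nabla\big(\chi_\rho b(v_t)\big)\big\|_2^2\le C_k\int_{E\setminus B_\rho}|h_t|\,dx+\frac{C_k}\rho .
\]
The last integral is at most $\int_{|x|>R}|u_0|+\int_{RE}|\cD u(t)|$, which tends to zero by Corollary~\ref{cor:spread}. Together with Step 1, this shows that $v_t\to W_M$ in measure on all of $\rr^d$. Since $v_t$ is bounded in $L^p$ for all $p$ in the open interval $(p_1,p_2)$, it converges in each of these spaces.
\end{proof}

\begin{corollary}\label{cor:mass}
If $u$ and $\tilde u$ are solutions whose data have the same mass, then $\|u(t)-\tilde u(t)\|_1\to0$ as $t\to\infty$.
\end{corollary}

\begin{proof}
Let $w=u-\tilde u$ and $\phi=\|w\|_1$, and fix $t$. We have $\cD\phi(t)\le\int\sgn(w)\cD w\,dx$. We split this integral by $1=(1-\chi_R)+\chi_R$, with $R=R(t)$, and apply Lemma~\ref{lem:weighted} to the second part. After the change of variables $x\mapsto Rx$ we obtain
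\[
\cD\phi(t)\le\int_{B_{2R}}|\cD w(t)|+\int_{|x|>R}|u_0-\tilde u_0|+C\int_{B_2}\big(|v_t-\tilde v_t|+|f(v_t)-f(\tilde v_t)|\big).
\]
The first term tends to zero by Corollary~\ref{cor:spread}, and the second because $R\to\infty$. The third tends to zero because $v_t$ and $\tilde v_t$ have the same limit in $L^q(B_2)$. Lemma~\ref{lem:D}(b) completes the proof.
\end{proof}

\section{The reduced equation}\label{sec:reduced}

In this section $q<q_*$, $d\ge1$ and $M>0$. As in \cite{EVZ2}, we integrate in the direction of the convection. Fix $T>0$, and let
\[
\Psi[v](t,x)=\int_{x_1}^\infty v(t,s,x')\,ds,\qquad L=\Da-\Delta',\qquad \Sigma=(0,T)\times\rr^{d-1}.
\]
The operator $L$ acts in the variables $(t,x')$. Its inverse $L^{-1}$, given by \eqref{eq:duhamel}, preserves positivity and is bounded on $L^1(\Sigma)$.

Let $V\ge0$ be a source solution of mass $M$. If $\zeta=\zeta(x_1)$ is smooth and $\zeta'$ has compact support, then
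\begin{equation}\label{eq:tested}
L\int\zeta V\,dx_1=\int\zeta'V^q\,dx_1+\zeta(0)Mg(t)\delta_0(x').
\end{equation}
With $\zeta=1$ we see that $Z:=\int V\,dx_1=L^{-1}(Mg\delta_0)$ does not depend on $V$. If $\zeta$ is nondecreasing and $0\le\zeta\le1=\zeta(0)$, then \eqref{eq:tested} gives $\int\zeta V\,dx_1\ge Z$, so $V=0$ where $\zeta<1$. Finally, we may take for $\zeta$ the primitive, vanishing at $-\infty$, of a nonnegative test function. In this way we obtain
\begin{equation}\label{eq:super}
V=0\ \text{ for }x_1<0,\qquad L\Psi[V]\ge V^q .
\end{equation}

Since $V=-\partial_1\Psi[V]$, the last relation is a Hamilton--Jacobi inequality. By convexity it survives mollification, a standard device for such equations \cite{Li}. In the proof below we also shift $V$ in $x_1$, in the same way as Pierre \cite{Pi} shifts time for the porous medium equation with measure data.

\begin{theorem}[Minimality]\label{thm:minimal}
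Let $0\le u_0\in C_c^\infty(\{x_1<0\})$ have mass $M$, and let $U$ be the limit of $u_\lambda$ along a sequence as in Theorem~\ref{thm:compact}. Then $\Psi[U]\le\Psi[V]$ a.e., for every nonnegative source solution $V$ of mass $M$.
\end{theorem}

\begin{proof}
Note that $u_\lambda\ge0$ and $U\ge0$. Fix $0<\rho<\tau$, and recall that $\eps=\lambda^{\alpha-2\beta}\to0$.

\emph{Step 1. A smooth supersolution.} Let $\varrho_1(x_1)$ and $\varrho_2(t,x')$ be nonnegative mollifiers supported in $\{|x_1|<\rho\}$ and in $\{0<t<\rho,\ |x'|<\rho\}$. Set
\[
\tilde V(t,x)=\big((\varrho_1\varrho_2)\ast V\big)(t,x_1-3\tau,x').
\]
This function is smooth and bounded, and
\[
|\partial_1\tilde V|\le D:=\sup|\varrho_1'|\;\varrho_2\ast Z\in L^1(\Sigma).
\]
By \eqref{eq:super} and Jensen's inequality,
\begin{equation}\label{eq:Vtilde}
(L-\eps\partial_1^2)\Psi[\tilde V]\ge\tilde V^q-\eps D,\qquad \Psi[\tilde V]=\varrho_2\ast Z\ \text{ for }x_1\le2\tau .
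\end{equation}

\emph{Step 2. Comparison on a slab.} Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[\tau,\infty)$. Let
\[
J_\lambda=\int(\zeta'u_\lambda^q+\eps\zeta''u_\lambda)\,dx_1,\qquad J=\int\zeta'U^q\,dx_1 .
\]
By \eqref{eq:fconv}, $J_\lambda\to J$ in $L^1(\Sigma)$. Since $\zeta u_{0,\lambda}=0$, equations \eqref{eq:rescaled} and \eqref{eq:tested} give
\[
\int\zeta u_\lambda\,dx_1=L^{-1}J_\lambda,\qquad L^{-1}J=\int\zeta U\,dx_1\le Z .
\]
We define a corrector $\phi=\phi(t,x')\ge0$ and a function $\Theta$ by
\[
\phi=L^{-1}\big(|J_\lambda-\varrho_2\ast J|+\eps D\big),\qquad \Theta=\Psi[u_\lambda]-\Psi[\tilde V]-\phi .
\]
For $x_1\ge\tau$,
\[
\Psi[u_\lambda]\le L^{-1}J_\lambda\le\varrho_2\ast L^{-1}J+\phi\le\varrho_2\ast Z+\phi .
\]
By \eqref{eq:Vtilde}, it follows that $\Theta\le0$ for $\tau\le x_1\le2\tau$.

\emph{Step 3. Comparison on a half-space.} The function $\partial_1\Theta=\tilde V-u_\lambda$ is bounded. So is $\Theta_+$, because $g_\alpha\ast g=1$ and
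\[
\Theta\le\int u_\lambda\,dx_1=L^{-1}\Big(g\int u_{0,\lambda}\,dx_1\Big)\le\sup_{x'}\int u_{0,\lambda}\,dx_1 .
\]
For $x_1>0$, integration of \eqref{eq:rescaled} gives $(L-\eps\partial_1^2)\Psi[u_\lambda]=u_\lambda^q$. By \eqref{eq:Vtilde},
\[
\Da\Theta-\Delta_\eps\Theta\le u_\lambda^q-\tilde V^q\le K|\partial_1\Theta|\qquad\text{for }x_1>0,\ t<T,
\]
where $K$ depends on $\lambda$ and $\rho$.

Let a subscript $\delta$ denote convolution with a mollifier supported in $\{0<t<\delta,\ |x|<\delta\}$, where $\delta<\tau/4$. Let $\Omega=\{x_1>3\tau/2\}$ and $\theta=(\Theta_\delta)_+$. By Step 2, $\theta$ vanishes near $\partial\Omega$. The weight $\omega=\exp(-\sqrt{1+|x|^2})$ satisfies $|\Delta_\eps\omega|\le C\omega$. By the formula for $\cD$ and convexity, $\theta\,\Da\Theta_\delta\ge\frac12\Da(\theta^2)$. Multiplying the mollified inequality by $\theta\omega$, we therefore get
\[
\frac12\Da\int_\Omega\theta^2\omega+\eps\int_\Omega|\partial_1\theta|^2\omega\le C\int_\Omega\theta^2\omega+K\int_\Omega\theta\,|\partial_1\Theta|_\delta\,\omega .
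\]
We convolve with $g_\alpha$ and let $\delta\to0$, using Fatou's lemma on the left and bounded convergence on the right. The bounded function $y(t)=\int_\Omega\Theta_+^2\omega$ then satisfies, a.e.\ on $(0,T)$,
\[
\frac y2+\eps\,g_\alpha\ast\int_{\Omega\cap\{\Theta>0\}}|\partial_1\Theta|^2\omega\le Cg_\alpha\ast y+Kg_\alpha\ast\int_\Omega\Theta_+|\partial_1\Theta|\,\omega .
\]
Young's inequality gives $y\le C(1+K^2/\eps)\,g_\alpha\ast y$, and iteration gives $y=0$. Hence $\Theta\le0$ for $x_1\ge\tau$.

\emph{Step 4. The limit.} We have
\[
\limsup_{\lambda\to\infty}\|\phi\|_{L^1(\Sigma)}\le C\|J-\varrho_2\ast J\|_{L^1(\Sigma)},
\]
and the right-hand side tends to zero with $\rho$. Letting $\lambda\to\infty$ and then $\rho\to0$ in $\Theta\le0$, we obtain
\[
\Psi[U](t,x_1,x')\le\Psi[V](t,x_1-3\tau,x'),\qquad x_1\ge\tau .
\]
Now let $\tau\to0$. For $x_1\le0$, both $\Psi[U]$ and $\Psi[V]$ equal $Z$.
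\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:outer}]
Let $q<q_*$ and $M>0$, and take first a datum as in Theorem~\ref{thm:minimal}. Any two limits $U$ and $\tilde U$ of $(u_\lambda)$ are nonnegative source solutions. Hence $\Psi[U]\le\Psi[\tilde U]\le\Psi[U]$, and $U=\tilde U$. So the whole family converges to a limit $U_M$. As in Section~\ref{sec:outer}, this limit is self-similar and \eqref{eq:conv} holds. The properties in (ii) follow from \eqref{eq:super} and Theorem~\ref{thm:minimal}.

Now take any datum of mass $M$. The case $d=1$ was settled in Section~\ref{sec:outer}. For $d\ge2$, Corollary~\ref{cor:mass} gives \eqref{eq:conv} for $p=1$, and interpolation with \eqref{eq:upper} gives it for $p<p_*$. If $M=0$, we compare in the same way with the zero solution. If $M<0$, we replace $u$ by $-u$.
\end{proof}

\section{Uniform estimates and sharp decay}\label{sec:sharp}

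\subsection{A H\"older estimate}
For $d\ge2$, the bound \eqref{eq:Au} alone does not control $\|u(t)\|_\infty$, and we return to the evolution equation. Let $\|v\|_*=\sup_y\|v\|_{L^1(y+B_1)}$, and let $|v|_{1/2}$ be the H\"older seminorm of order $\frac12$. Averaging over balls gives
\begin{equation}\label{eq:interp}
\|v\|_\infty\le r^{1/2}|v|_{1/2}+Cr^{-d}\|v\|_*,\qquad 0<r\le1 .
\end{equation}

\begin{lemma}\label{lem:holder}
Let $e(t)=t^{-\alpha}$ if $d\ge3$, and $e(t)=t^{-\alpha}\log(2+t)$ if $d=2$. Then
\[
\|u(t)\|_\infty+|u(t)|_{1/2}\le Ce(t),\qquad t\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the distribution function of $u(t)$. By Theorem~\ref{thm:stat}(a), \eqref{eq:Au} and the bound $\mu(k)\le N/k$,
\[
\|u(t)\|_*\le\int_0^\infty\min\{|B_1|,\mu(k)\}\,dk\le Ce(t),\qquad t\ge1 .
\]
By \eqref{eq:duhamel}, $u=P_1\ast(gu_0+u)-\partial_1P_1\ast f(u)$, and $|f(u)|\le C|u|$. The smoothing estimates for the heat kernel give
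\[
|u(t)|_{1/2}\le C\big(K\ast(g+\|u\|_\infty)\big)(t),\qquad K(t)=\int_0^\infty e^{-\tau}\big(\tau^{-1/4}+\tau^{-3/4}\big)\eta_\tau(t)\,d\tau .
\]
Here $K\in L^1(0,\infty)$ and $K(t)\le Ct^{-1-\alpha}$. Splitting the convolution at $t/2$, we find $K\ast e\le Ce$ for $t\ge1$.

The quantity $Y=\sup_{0<t\le T}\|u(t)\|_\infty/e(t)$ is finite, since $u$ is bounded. We have shown that $|u(t)|_{1/2}\le C(1+Y)e(t)$ for $1\le t\le T$. By \eqref{eq:interp},
\[
Y\le Cr^{1/2}(1+Y)+Cr^{-d}.
\]
A small $r$ gives a bound for $Y$ that does not depend on $T$.
\end{proof}

\subsection{The inner profiles}
For $d\ge2$ let $G_\rho(x)=\rho^{2-d}G_1(x/\rho)$ be the kernel of $(\rho^{-2}-\Delta)^{-1}$, and let $v=u(t)/g(t)$. By \eqref{eq:stat},
\begin{equation}\label{eq:bessel}
v-G_\rho\star u_0=-G_\rho\star\cD u(t)+\rho^{-2}G_\rho\star v-g^{q-1}\partial_1G_\rho\star f(v).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:inner}\textup{(ii)}]
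By Theorem~\ref{thm:stat}(a) and Lemma~\ref{lem:holder}, $v$ is bounded in weak-$L^{p_2}$ and in $L^\infty$ for $t\ge1$, hence in $L^{2d}$. Therefore \eqref{eq:bessel} gives
\[
\|v-G_\rho\star u_0\|_*\le\rho^2\|\cD u(t)\|_*+C\rho^{-1/2}+C\rho\,g(t)^{q-1}.
\]
By Corollary~\ref{cor:spread}, $\|\cD u(t)\|_*\to0$. As $\rho\to\infty$, $G_\rho$ tends to the Newtonian kernel $G$ in $L^1(B_1)$ and uniformly outside $B_1$. Thus $G_\rho\star u_0\to G\star u_0$ uniformly. Letting $t\to\infty$ and then $\rho\to\infty$, we get $\|v-G\star u_0\|_*\to0$.

The function $G\star u_0$ is bounded and Lipschitz, and it belongs to weak-$L^{p_2}$. Lemma~\ref{lem:holder} and \eqref{eq:interp} give the uniform convergence. Interpolation gives the convergence in $L^p$ for $p>p_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}\textup{(iii)}]
We take $\rho=R$ in \eqref{eq:bessel} and fix $r\in(p_1,\infty)$, so that $r>2q$. We have $\|v\|_r\le CR^{2/r}$, by \eqref{eq:upper} if $q\ge\frac32$ and by part (i) if $q<\frac32$. By H\"older's inequality, the last two terms of \eqref{eq:bessel} are bounded by $C$ and $CRg^{q-1}$. Since $\kappa\le q-1$, both are $O(1)$.

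Next, $G_R(x)=\frac1{2\pi}\log_+(R/|x|)+O(1)$. Hence, for each bounded $\varphi$ with compact support,
\begin{equation}\label{eq:log}
(G_R\star\varphi)(x)=\frac1{2\pi}\Big(\int\varphi\Big)\log_+\frac R{1+|x|}+O(1),
\end{equation}
uniformly in $x$ and $R\ge2$. With $\varphi=1_{B_1}$, this and Corollary~\ref{cor:spread} give
\[
\|G_R\star\cD u(t)\|_*\le C\log R\,\sup_y\int_{|x-y|<R/\log R}|\cD u(t)|\,dx+C\log\log R=o(\log t).
\]
So $\|v-G_R\star u_0\|_*=o(\log t)$. The function $G_R\star u_0$ is $O(\log t)$, and its gradient is bounded because $|\nabla G_R(x)|\le C/|x|$. By Lemma~\ref{lem:holder} and \eqref{eq:interp}, $\|v-G_R\star u_0\|_\infty=o(\log t)$.

Finally, we apply \eqref{eq:log} to $\varphi=u_01_{B_n}$. The rest of the datum satisfies
\[
\|G_R\star(u_0-\varphi)\|_\infty\le C\|u_0-\varphi\|_1\log R+C\|u_0\|_\infty ,
\]
and $\|u_0-\varphi\|_1\to0$ as $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inner}\textup{(iv)}]
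We may assume $M\ge0$. For a given right-hand side $h$, the equation $f(w)-w'=h$ has at most one bounded solution on $\rr$. Indeed, the difference $z$ of two solutions satisfies $|z|'\ge2^{1-q}|z|^q$, so it vanishes or blows up. In particular $W_0=0$, and
\[
W_M(x)=\big(M^{-(q-1)/q}+(q-1)x_-\big)^{-\frac1{q-1}},\qquad M>0 .
\]

Let $I(x)=\int_{-\infty}^x\cD U_M(1)\,dy$. This function is bounded and uniformly continuous, and it vanishes for $x\le0$. We integrate the equations of $U_M$ and $u$, and we use that $\cD u_\lambda(1)\to\cD U_M(1)$ in $L^1$. This gives, uniformly in $x$,
\[
\frac{f(U_M)}g=M1_{\{x>0\}}-I(xt^{-\beta}),\qquad \frac{f(u)-u_x}g=\int_{-\infty}^xu_0\,dy-I(xt^{-\beta})+o(1).
\]

Take any $t_j\to\infty$ and $x_j\neq0$, and let $R_j=R(t_j)=g(t_j)^{1/q-1}=o(t_j^\beta)$. By Theorem~\ref{thm:stat}(b), the functions
\[
w_j(y)=g(t_j)^{-1/q}u(t_j,x_j+R_jy)
\]
are uniformly bounded and uniformly Lipschitz. Along a subsequence, the $x_j$ have a fixed sign, $x_j/R_j\to y_0\in[-\infty,\infty]$, $I(x_jt_j^{-\beta})\to c$, and $w_j\to w$ locally uniformly. The limit solves
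\[
f(w)-w'=M1_{\{y+y_0>0\}}-c .
\]
If $y_0<\infty$, then $c=0$, and by uniqueness $w(0)=W_M(y_0)$, where $W_M(-\infty)=0$. If $y_0=\infty$, then $w$ is constant and $f(w)=M-c$.
So for $x_j<0$ we have $w_j(0)-W_M(x_j/R_j)\to0$. For $x_j>0$, both $f(w_j(0))$ and $f(U_M(t_j,x_j))/g(t_j)$ tend to $M-c$. This proves the claim.
\end{proof}

\subsection{Decay}

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
\emph{Step 1. Noncritical exponents.} Since $M\ne0$, none of $U_M$, $W_M$ and $(-\Delta)^{-1}u_0$ vanishes identically. The rates follow from Theorems~\ref{thm:outer} and \ref{thm:inner}. In the range of Theorem~\ref{thm:inner}(i) we use
\begin{equation}\label{eq:normvt}
\|u(t)\|_p=R^{\frac dp-\frac1{q-1}}\|v_t\|_p\simeq t^{-\sigma(p)}\|v_t\|_p,\qquad p_1\le p<p_2 .
\end{equation}
If $d=1$ and $p=\infty$, we use Corollary~\ref{cor:decay} and $\|u\|_2^2\le N\|u\|_\infty$.

\emph{Step 2. Upper bounds at the critical exponents.} Let $p$ be critical. By Theorem~\ref{thm:stat}, the distribution function of $u(t)$ satisfies
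\[
\mu(k)\le C\min\{k^{-1},\,t^{-p\sigma(p)}k^{-p}\},
\]
and it vanishes for $k>\|u_0\|_\infty$. We split $\int k^{p-1}\mu(k)\,dk$ at $k=t^{-p\sigma(p)/(p-1)}$ and obtain $\|u(t)\|_p^p\le Ct^{-p\sigma(p)}\log t$.

\emph{Step 3. The lower bound for $p=p_2$.} Let $d\ge3$ and $0<\eta<\min\{\gamma/d,\alpha(q-1)\}$. For $t^{\eta/2}\le r\le t^\eta$ we test \eqref{eq:stat} with $1-\chi_r$. By Corollary~\ref{cor:spread}, the right-hand side gives $g(t)(M+o(1))$, uniformly in $r$. By Lemma~\ref{lem:holder}, $r|f(u)|\le C|u|$. Hence, for large $t$,
\[
\frac{|M|}2g(t)\le\frac C{r^2}\int_{B_{2r}\setminus B_r}|u(t)|\,dx\le C\|u(t)\|_{L^{p_2}(B_{2r}\setminus B_r)} .
\]
There are at least $c\log t$ disjoint annuli of this kind, and we add the $p_2$-th powers.

\emph{Step 4. The lower bound for $p=p_1$.} Let $d\ge2$ and $q<q_*$. We set
\[
a=2-(d-1)\Big(1-\frac1q\Big)>1,\qquad \mathcal B_r=\{|x_1|<r^a,\ |x'|<r\},
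\]
so that $|\mathcal B_r|=Cr^{a+d-1}=Cr^{(d-1)p_1/q}$. Let $\varphi\in C_c^\infty(\mathcal B_2)$ equal $1$ on $\mathcal B_1$. Choose $\eta>0$ so small that $R^d|\mathcal B_{t^\eta}|=o(t^\gamma)$. For $1\le r\le t^\eta$ we test \eqref{eq:vt} with $\varphi(x_1/r^a,x'/r)$. By Corollary~\ref{cor:spread}, the right-hand side gives $M+o(1)$, uniformly in $r$. With $E=\mathcal B_{2r}\setminus\mathcal B_r$ we get
\[
\frac{|M|}2\le\frac C{r^2}\int_E|v_t|\,dx+\frac C{r^a}\int_E|v_t|^q\,dx\le C\Big(\|v_t\|_{L^{p_1}(E)}+\|v_t\|_{L^{p_1}(E)}^q\Big),
\]
because $|E|^{1-1/p_1}\simeq r^2$ and $|E|^{1-q/p_1}\simeq r^a$. Thus $\|v_t\|_{L^{p_1}(E)}\ge c>0$. Summing over dyadic $r$ gives $\|v_t\|_{p_1}^{p_1}\ge c\log t$, and \eqref{eq:normvt} finishes the proof.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:wp}}\label{app:wp}

Uniqueness follows from Lemma~\ref{lem:weighted}. Generalized solutions can be obtained from the theory of accretive Volterra equations \cite{Gr}. We construct the solution directly, because we need the equation at every time. Step 3 is the argument of \cite[Section 6.2]{Ig}, applied to $\cD_\delta$. We assume $u_0\neq0$, and we let $\cK$ be the closed convex set
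\[
\cK=\big\{v\in L^1(\rr^d):\ \|v\|_1\le N,\ -\|(u_0)_-\|_\infty\le v\le\|(u_0)_+\|_\infty\big\}.
\]

\emph{Step 1. The resolvent.} We claim that for $h\in\cK$ and $\tau>0$ the equation $v+\tau Av=h$ has a solution $v=\mathcal J_\tau h\in\cK\cap\cV$. We modify $f$ outside $[-\|u_0\|_\infty,\|u_0\|_\infty]$ so that it is $C^1$, Lipschitz and strictly increasing. For $\tau\le\tau_0$ small, the map
\[
v\mapsto(1-\tau\Delta)^{-1}\big(h-\tau\partial_1f(v)\big)
\]
is a contraction in $L^1\cap L^\infty$, and its fixed point belongs to $H^1$. Integration of the inequalities of Lemma~\ref{lem:kato} gives $\int(\pm v-k)_+\le\int(\pm h-k)_+$ for $k\ge0$. So $v\in\cK$, and the modification of $f$ plays no role. The same lemma gives, for all $\tau>0$,
\begin{equation}\label{eq:accretive}
\|v-\tilde v\|_1\le\|v-\tilde v+\tau(Av-A\tilde v)\|_1\qquad\text{if }v,\tilde v\in\cV\text{ and }Av,A\tilde v\in L^1 .
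\end{equation}
For $\tau>\tau_0$, we obtain $\mathcal J_\tau h$ as the fixed point in $\cK$ of the contraction $v\mapsto\mathcal J_{\tau_0}(\frac{\tau_0}\tau h+(1-\frac{\tau_0}\tau)v)$. By \eqref{eq:accretive}, $\mathcal J_\tau$ is nonexpansive and $\|\mathcal J_\tau h-\mathcal J_{\tau'}h\|_1\le2N|1-\tau'/\tau|$.

\emph{Step 2. The truncated problem.} The equation $\cD_\delta u+g^{-1}Au=u_0$ can be written as
\[
u(t)=\mathcal J_{\delta^\alpha/g(t)}\Big(\delta^\alpha u_0+\delta^\alpha\int_0^{1-\delta}u(rt)\,\pi(dr)\Big).
\]
The argument of $\mathcal J$ is an average of elements of $\cK$. The right-hand side is a contraction of $C((0,\infty);\cK)$, with constant $1-\delta^\alpha$ for the supremum of the $L^1$ distance. Let $u^\delta$ be its fixed point. If $w\in C((0,\infty);\cK)$ takes values in $\cV$ and satisfies $\cD_\delta w+g^{-1}Aw=u_0+h$, then \eqref{eq:accretive} gives
\begin{equation}\label{eq:stab}
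\sup_t\|w(t)-u^\delta(t)\|_1\le\sup_t\|h(t)\|_1 .
\end{equation}

\emph{Step 3. Time regularity.} Let
\[
\Xi=\sup_t\,g(t)^{-1}\|Au^\delta(t)\|_1=\sup_t\|u_0-\cD_\delta u^\delta(t)\|_1<\infty .
\]
For $\lambda>1$, the function $w=u^\delta(\lambda\,\cdot)$ satisfies the equation of Step 2 with
\[
h(t)=-(1-\lambda^{-\alpha})\,g(\lambda t)^{-1}Au^\delta(\lambda t).
\]
Since $1-r^\alpha\le1-r$ for $0<r<1$, inequality \eqref{eq:stab} gives $[u^\delta]\le\Xi$. Consequently
\[
\Xi\le2N+\int_0^1\min\{2N,\Xi(1-r)\}\,\pi(dr)\le2N+\frac{(2N)^{1-\alpha}\Xi^\alpha}{1-\alpha},
\]
so that $\Xi\le C(\alpha)N$, uniformly in $\delta$.

\emph{Step 4. The limit.} By \eqref{eq:trunc} and \eqref{eq:stab},
\[
\sup_t\|u^{\delta'}(t)-u^\delta(t)\|_1\le C\delta^{1-\alpha},\qquad \delta'<\delta .
\]
Hence $u^\delta$ converges to a function $u\in\cX$ with values in $\cK$ and $[u]\le C(\alpha)N$. By \eqref{eq:trunc} and Lemma~\ref{lem:D}(c), $\cD_\delta u^\delta(t)\to\cD u(t)$ in $L^1$. So \eqref{eq:stat} holds for every $t$, and $\|\cD u(t)\|_1\le C(\alpha)N$. Finally, \eqref{eq:energy} gives $\|\nabla u^\delta(t)\|_2^2\le\|u_0\|_\infty\,\Xi\,g(t)$, so $u(t)\in\cV$. \qed

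\end{document}
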